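\documentclass[onecolumn,prd,amsmath,amssymb]{revtex4}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{A simultaneity connection for rotating frames beyond the weak field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minguzzi's local simultaneity convention for stationary frames has a curvature
proportional to the Riemann tensor, and on a spinning planet it is worse than
Einstein's. We construct a convention that also uses the tidal tensor and reduces
to his in flat spacetime. In every stationary spacetime the leading tidal term
drops out of its curvature. For rigidly rotating frames in static axisymmetric
spacetimes it is exactly integrable on its domain, however strong the field, and
in vacuum this property essentially determines it. Around a spinning axisymmetric
body only a holonomy due to frame dragging remains. We prove that this remainder
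cannot be eliminated. For every convention of finite order that synchronizes the
rotating platform, the holonomy produced by the linearized currents of a body of
angular momentum $J$ integrates to $8\pi J$ along a coaxial cylinder. For the
Lense--Thirring field the new convention attains the resulting lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Clocks carried by a rotating body cannot all be synchronized by the method of
Poincar\'e and Einstein. If the method is applied step by step along the equator
of the earth, the last clock disagrees with the first by about 207 ns
\cite{ashby}. This gap is the holonomy of a connection whose curvature is the
vorticity of the frame \cite{ashtekar,m03}. Satellite timekeeping avoids it by
referring all clocks to a non-rotating frame, which requires a global model of the
earth and of its field.

Minguzzi \cite{m04} asked whether a rule based only on local measurements can do
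better. For frames generated by a Killing field he classified the rules that depend
on the acceleration, the vorticity and the angle between them, and whose curvature
is proportional to the Riemann tensor. The simplest of them, the $\bar C$
convention, is exactly integrable in flat spacetime. It improves on Einstein's only
where tidal forces are weaker than centrifugal ones, and this excludes the surface
of a planet. He left open whether a more general formula could enlarge the range
of application. The later accounts \cite{m05a,m05b} restate his theorem, and we
know of no extension of it.

Here we give such a formula, and we determine what no formula can achieve. The new
simultaneity planes are orthogonal to the timelike eigenvector of a symmetric
tensor made of Minguzzi's 1-form and the tidal tensor. For a spherical model of the
earth, frame dragging included, the equatorial gap becomes $1.4\times10^{-16}$ s,
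against $6\times10^{-5}$ s for $\bar C$. Our uniqueness and impossibility results
apply to rules that use any finite number of derivatives of the metric.

Some earlier local constructions are related to ours. In a static spacetime of
Petrov type I the static direction is a principal direction of the Weyl tensor, but
this prescription degenerates for type D and in flat spacetime \cite{hervik}. The
parameters and the stationary Killing field of the Kerr metric can be read from its
curvature \cite{ferrando}, by formulas that become singular in the flat limit. Page
\cite{page} and Semer\'ak \cite{semerak} studied the circular orbits of extremal
acceleration, which are defined locally. On an equatorial plane of symmetry the
normal to our simultaneity planes is such an orbit. Page also observed that the
definition of zero angular momentum observers is not invariant under linear changes
of the Killing fields, and our impossibility proofs use the same changes. Frames
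adapted to the derivative of a Killing field, which we use in the appendix, are
studied in \cite{fayos}.

We set $G=c=1$ and use the signature $(+---)$. For spacelike vectors we write
$a^2=-a^\alpha a_\alpha$, and so on. The Riemann tensor is
$R_{abcd}=g(e_a,R(e_c,e_d)e_b)$ with $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$,
which is opposite in sign to that of \cite{m04}. Vectors and 1-forms are identified
through the metric.

\section{Mathematical framework}

A stationary frame is given by a timelike Killing field $k$. We put
$\chi=\sqrt{k\cdot k}$ and $u=k/\chi$. The acceleration and the vorticity tensor are
defined by $u_{\alpha;\beta}=w_{\alpha\beta}+a_\alpha u_\beta$, the vorticity vector
is $w^\alpha$, and
\begin{equation}
m_\alpha=w_{\alpha\beta}a^\beta,\qquad
E_{\alpha\beta}=-R_{\alpha\gamma\beta\delta}u^\gamma u^\delta .
\end{equation}
The tidal tensor $E$ has the Newtonian limit $E_{ij}=\Phi_{,ij}$. The following
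definition makes precise the notion introduced in \cite{m04}.\\

\noindent{\bf Def. Local simultaneity convention of order $\ell$.} This is a rule
that assigns to a stationary frame a timelike 1-form $\omega$ with $\omega(u)=1$. In
every positively oriented chart in which $k$ has constant components,
$\omega_\alpha$ is one and the same smooth function of $k^\mu$ and of the $\ell$-jet
of $g_{\mu\nu}$. This function is defined on an open set and is unchanged when $k$
is multiplied by a positive constant. The convention is {\em reversible} if
$k\to-k$ leaves $\ker\omega$ unchanged.\\

The simultaneity planes are $\ker\omega$. As in \cite{m04} we use the connection
form $\sigma=\omega/\chi$ and its curvature $\Sigma=\dd\sigma$. Since $\sigma(k)=1$
and $L_k\sigma=0$, we have $i_k\Sigma=0$, and the planes are integrable if and only
if $\Sigma=0$. Einstein's convention is $\omega=u$. Minguzzi's is defined where
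$s>0$ by
\begin{equation}\label{bar}
\bar\omega=u+\bar\psi\,m,\qquad \bar\psi=\frac{2}{a^2+w^2+s},\qquad
s=\sqrt{(a^2+w^2)^2-4m^2}.
\end{equation}

\subsection{Circular case}

We call the frame {\em circular} if, locally,
\begin{equation}\label{circ}
\dd s^2=N^2\dd t^2-P^2(\dd\phi-\zeta\,\dd t)^2-q_{ij}\,\dd x^i\dd x^j,\qquad
k=\p_t+\Omega\,\p_\phi ,
\end{equation}
where $N>0$, $P>0$, $\zeta$ and $q_{ij}$ depend only on the two meridional
coordinates $x^i$, and $\Omega$ is constant. The function $\zeta$ is the angular
velocity of frame dragging. The case $\zeta=0$ is called {\em static}. We put
$\nu=N/P$ and denote by $\Pi$ the plane spanned by $\p_t$ and $\p_\phi$.

On a circular frame every convention has the form
\begin{equation}\label{form}
\sigma=\dd t+f\,(\dd\phi-\Omega\,\dd t)+\beta,\qquad
\Sigma=\dd f\wedge(\dd\phi-\Omega\,\dd t)+\dd\beta ,
\end{equation}
with $f=f(x^i)$ and $\beta=\beta_j(x^i)\dd x^j$. The holonomy around a circle
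$x^i={\rm const}$ is $\Delta=2\pi f$. Integrability means $\dd f=0$ and
$\dd\beta=0$.

\section{Stationary frames}

Where $s>0$, consider the symmetric tensor
\begin{equation}\label{Q}
Q_{\alpha\beta}=\bar\omega_\alpha\bar\omega_\beta-\bar\psi\,E_{\alpha\beta}.
\end{equation}
Let $W$ be the set of events at which $Q^\alpha{}_\beta$ has a timelike eigenvector
$n$ with a simple eigenvalue. Two timelike vectors are never orthogonal, so $n$ is
unique up to a factor. The condition is open, and the direction of $n$ depends
analytically on $Q$.\\

\noindent{\bf Def.} The $\hat C$ convention is $\hat\omega=n/(n\cdot u)$, defined on
$W$. It is reversible and of order two.\\

To describe its curvature we use the endomorphism $FY=\nabla_Yk$. Where $s>0$ and
$m>0$ there is an orthonormal frame $e_a$ such that
\begin{equation}\label{frame}
Fe_0=\lambda e_1,\quad Fe_1=\lambda e_0,\quad Fe_2=\mu e_3,\quad Fe_3=-\mu e_2,
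\qquad k=K(e_0+Ve_3).
\end{equation}
We shall see that $e_0$ is parallel to $\bar\omega$, that $V=\bar\psi m<1$, and that
$\kappa:=\lambda^2+\mu^2=\chi^2s$. On a rotating platform $\lambda=0$,
$|\mu|=|\Omega|$, and $V$ is the speed of the observer. We write $O_2$ for terms
bounded, for small $|R|$, by a constant times $|R|\,(|R|+|\nabla R|)$. The norms
refer to the frame $e_a$, and the constant is locally uniform in $\chi$, $a$, $w$
and $m$.\\

\noindent{\bf Theorem 1.}
\begin{itemize}
\item[(i)] In any stationary spacetime, $W$ contains the events with $s>0$ and
$E=0$, and there $\hat\omega=\bar\omega$. Where $m>0$, the curvature is determined
by $i_k\hat\Sigma=0$ and
\begin{equation}\label{curv}
\begin{aligned}
\kappa\hat\Sigma_{23}&=\lambda R_{0123}-V\mu R_{0223}+O_2,\\
\kappa\hat\Sigma_{31}&=\lambda R_{0131}+V\mu\,(R_{0312}-R_{0231})+O_2,\\
\kappa\hat\Sigma_{12}&=\lambda R_{0112}-2V\mu R_{0212}-V^2\mu R_{1232}+O_2 .
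\end{aligned}
\end{equation}
\item[(ii)] For a circular frame let $e\in\Pi$ be a unit vector orthogonal to $u$,
and let $D=a^2+w^2-E(e,e)$. On $W$ we have $|D|>2m$ and
\begin{equation}\label{closed}
\hat\omega=u+\frac{2}{D+{\rm sgn}(D)\sqrt{D^2-4m^2}}\;m .
\end{equation}
Let a dot denote the derivative along $a^\alpha$. On $W$ the ratio
$y=\dot\zeta/\dot\nu$ is defined and satisfies $|y|<1$, and $\hat\sigma$ is given by
(\ref{form}) with
\begin{equation}\label{f}
\beta=0,\qquad f=\frac{y}{\nu\,(1+\sqrt{1-y^2})+(\Omega-\zeta)\,y}.
\end{equation}
In particular, in the static case $\hat\sigma=\dd t$ exactly, for all $N$, $P$,
$q_{ij}$ and $\Omega$.
\item[(iii)] Consider the static circular vacuum frames, written in Weyl coordinates
with $\phi$ rescaled so that $\Omega=1$. Let $C$ be a convention of finite order
that is integrable on these frames wherever it is defined. Let $\mathcal D$ be a
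connected component of the set of their jets at which $C$ is defined, and suppose
that the speed $P/N$ has infimum zero on $\mathcal D$. Then on $\mathcal D$ we have
$\sigma=\dd t+\beta$ with $\beta$ closed. If $C$ is reversible, then $\sigma=\dd t$,
so $C$ agrees there with $\hat C$ wherever the latter is defined.
\end{itemize}

Part (i) needs no symmetry besides stationarity. For $\lambda=0$ and small $V$, the
curvature of $\bar C$ contains the term $\bar\Sigma_{23}\approx-(E_{22}+E_{33})/\mu$,
which is the reason for its failure on a planet. No component $R_{0i0j}$ appears in
(\ref{curv}). What is left at first order is the gravitomagnetic part $R_{0ijk}$ and
one spatial component multiplied by $V^2$. The price is the quadratic remainder,
which contains $\nabla R$.

Part (ii) involves no expansion and no field equation. It shows that for circular
frames the tidal correction amounts to replacing $a^2+w^2$ by $D$ in (\ref{bar}) and
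choosing the timelike root. The holonomy is then controlled by the gradient of the
dragging, however large the Riemann tensor may be.

One may hope that further derivatives would remove the dragging term as well. They
cannot. To state this, take cylindrical coordinates in Minkowski spacetime and put
$r^2=\rho^2+z^2$. The azimuthal currents of an isolated axisymmetric body of angular
momentum $J$, contained in $\rho<\rho_0$, produce the linearized field
$2h\,\dd t\,\dd\phi$. For $\rho>\rho_0$ it satisfies
\begin{equation}\label{h}
h_{\rho\rho}-\frac{h_\rho}{\rho}+h_{zz}=0,\qquad h=\frac{2J\rho^2}{r^3}+O(r^{-2}),
\end{equation}
and all derivatives of the remainder are also $O(r^{-2})$. The leading term is the
Lense--Thirring field.\\

\noindent{\bf Theorem 2.} Let $C$ be a convention of any finite order.
\begin{itemize}
\item[(i)] Suppose that $C$ is defined at the radius $\rho>\rho_0$ of a rotating
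platform, and that $\Delta=0$ on rotating platforms wherever $C$ is defined. Then
the first order change of $\Delta$ caused by a field (\ref{h}) obeys
\begin{equation}\label{sum}
\int_{-\infty}^{\infty}\delta\Delta(\rho,z)\,\dd z=8\pi J .
\end{equation}
Hence $\int|\delta\Delta|\,\dd z\ge8\pi|J|$, and $\hat C$ attains equality for the
Lense--Thirring field. Moreover, $C$ has non-zero curvature for some rigidly
rotating frame in some Kerr spacetime.
\item[(ii)] Suppose only that $C$ is defined at one event of a circular vacuum
frame, with $\dd(NP)\neq0$ there. Then there are circular vacuum frames, with jets
arbitrarily close to the given one, for which the curvature of $C$ is not zero.
\end{itemize}

The constant $8\pi J$ has the form of the time jump around a spinning string
\cite{deser}, and the proof explains why. Part (i) concerns rules that are regular
in the flat limit, and shows that such a rule cannot give the Boyer--Lindquist
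slicing of all Kerr metrics. Part (ii) is a local statement, and also covers rules
designed only for strong fields. Both theorems are proved in the appendix.

\section{A simple example: rotating observers in Schwarzschild spacetime}

Let $N^2=1-2M/r$ with $M>0$, $P=r\sin\vartheta$ and $\Omega\ne0$. On the equatorial
plane $\chi^2=N^2-\Omega^2r^2$, the vectors $a$ and $w$ are orthogonal, and
\begin{equation}
a=\frac{Nr\,|\Omega^2-M/r^3|}{\chi^2},\qquad w=\frac{|\Omega|\,|1-3M/r|}{\chi^2},
\qquad E(e,e)=\frac{M}{r^3}.
\end{equation}
With $G=(\Omega^2-M/r^3)(1-3M/r)$ one finds
\begin{equation}
D=\frac{G\,(N^2+\Omega^2r^2)}{\chi^4},\qquad
m_\alpha\dd x^\alpha=\frac{GN^2\Omega r^2}{\chi^5}\,(\dd\phi-\Omega\,\dd t).
\end{equation}
The coefficient of $m$ in (\ref{closed}) is then $\chi^4/(GN^2)$. Since
$u_\alpha\dd x^\alpha=\chi\,\dd t-\chi^{-1}\Omega r^2(\dd\phi-\Omega\,\dd t)$, we get
$\hat\omega=\chi\,\dd t$. The observers thus recover Schwarzschild time from local
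data, on both sides of the geostationary orbit and of the photon sphere.

Here $W$ is dense in the exterior region where $k$ is timelike. Indeed
$\dd k\wedge\dd k$ is a non-zero multiple of $M\Omega\,r^{-2}\cos\vartheta$ times the
volume form, so $s>0$ in each of the two connected halves $\cos\vartheta\neq0$. In
each half $\p_t$ is an eigenvector of $Q$, and the product of the differences between
its eigenvalue and the other three is analytic. This product is not zero far along
the axis, where $E\to0$ and $s\to\Omega^2$. So $\hat\sigma=\dd t$ extends by
continuity to the whole region.

\section{The spinning planet}

For a spherical body $\zeta=2J/r^3$. To first order in $J$, Eq.~(\ref{f}) gives
$f=\dot\zeta/(2\nu\dot\nu)$. At lowest order in $M/r$ and $\Omega^2r^2$ we have
$\nu=1/\rho$, and the acceleration is $M{\bf x}/r^3-\Omega^2{\bf x}_\perp$. Therefore
\begin{equation}\label{planet}
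\hat\Delta=\frac{6\pi J\sin^2\vartheta}{r}\;
\frac{M-\Omega^2r^3\sin^2\vartheta}{M-\Omega^2r^3}.
\end{equation}
The expansion fails in a thin shell around the sphere $\Omega^2r^3=M$, part of which
lies outside $W$. The surface of the earth, where $\Omega^2r^3\approx M/290$, is far
from this shell and lies in $W$. With $J=5.9\times10^{33}\ {\rm kg\,m^2\,s^{-1}}$ the
gaps along the equator are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Convention & $|\Delta|$ & Value\\ \hline
Einstein & $2\pi\Omega r^2$ & $2.1\times10^{-7}$ s\\
$\bar C$ & $2\pi M/(\Omega r)$ & $6.0\times10^{-5}$ s\\
$\hat C$ & $6\pi J/r$ & $1.4\times10^{-16}$ s\\ \hline
\end{tabular}
\end{center}

Axisymmetric mass multipoles produce no holonomy by themselves, by Theorem 1(ii).
The effect of the other multipoles can be seen in the Newtonian approximation. Let
$\boldsymbol\xi=\boldsymbol\Omega\times{\bf x}$, let $\mathsf E$ be the matrix
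$\Phi_{,ij}$, and let ${\bf v}$ be the velocity of $u$ relative to $n$. The
eigenvector equation becomes
$(\Omega^2-\mathsf E){\bf v}=-\boldsymbol\Omega\times{\bf a}$, with
${\bf a}=\nabla\Phi-\Omega^2{\bf x}_\perp$. Using
$\nabla(\boldsymbol\xi\cdot\nabla\Phi)=\mathsf E\boldsymbol\xi-\boldsymbol\Omega\times\nabla\Phi$
we obtain
\begin{equation}
\hat\sigma=\dd t+({\bf v}-\boldsymbol\xi)\cdot\dd{\bf x},\qquad
{\bf v}-\boldsymbol\xi=(\Omega^2-\mathsf E)^{-1}\nabla(\Omega\,\p_\phi\Phi).
\end{equation}
For a spherical potential, $\mathsf E$ acts as the constant $M/r^3$ on vectors
tangent to a sphere. The Newtonian holonomy of a loop on that sphere is therefore of
second order in the departure from spherical symmetry. On the real earth these
second order terms are expected to exceed (\ref{planet}), so the table refers to the
idealized model only.

\section{Coordinate time in practice}

The procedure is that of \cite{m04} with one more instrument. Each observer measures
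$a$ with an accelerometer, $w$ with gyroscopes and $E$ with a gradiometer, and then
computes $\hat\omega=u+b$ from (\ref{Q}). Let a neighbor have displacement $Z\perp u$
and radar distance $L$. A light signal sent to this neighbor has displacement
$Lu+Z$, so it is assigned the coordinate time of flight
\begin{equation}
\delta t=\hat\sigma(Lu+Z)=\frac{L+b_\alpha Z^\alpha}{\chi}.
\end{equation}
The factor $\chi$ is obtained from the redshifts between neighbors. In the static
case the times assigned in this way along paths in $W$ do not depend on the path,
although no observer needs to know the mass of the body or the position of its axis.

\section{Conclusions}

The tidal field, which limited the $\bar C$ convention to weak gravity, is not a true
obstruction to local synchronization around an axisymmetric body. One algebraic
correction removes it exactly, and removes the leading tidal term in every
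stationary spacetime. Frame dragging is a true obstruction. By the sum rule
(\ref{sum}), a local rule that synchronizes the rotating platform can redistribute
the dragging holonomy along the axis but cannot change its total.

Two questions remain open. We do not know how far the quadratic remainder in
(\ref{curv}) can be reduced in the absence of axial symmetry. We have also not
treated non-stationary frames.

\section*{Appendix: proof of the theorems}

\noindent{\bf Lemma (a).} Part (i) of Theorem 1 holds.\\

\noindent{\bf Proof.} If $E=0$, the eigenvalues of $Q$ are
$\bar\omega\cdot\bar\omega=s\bar\psi>0$ and $0,0,0$. This gives the first statement.

We have $F_{\alpha\beta}=\chi(w_{\alpha\beta}+a_\alpha u_\beta-u_\alpha a_\beta)$ and
$s^2=(a^2-w^2)^2+4(a\cdot w)^2$. So $F$ is non-null when $s>0$, and it has a timelike
and a spacelike principal plane, which vary smoothly. Taking $e_0$ and $e_3$ along
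the projections of $k$ on these planes gives (\ref{frame}), with
$\chi^2=K^2(1-V^2)$. From $Fk=\chi^2a$, $Fa=\chi(m+a^2u)$ and
$\lambda^2-\mu^2=\chi^2(a^2-w^2)$ we find
\begin{equation}
a=\frac{K}{\chi^2}(\lambda e_1-V\mu e_2),\qquad
m=-\frac{\kappa K^3V}{\chi^5}(Ve_0+e_3),\qquad
a^2+w^2=\frac{\kappa K^2(1+V^2)}{\chi^4}.
\end{equation}
Hence $s=\kappa/\chi^2$, $\bar\psi=\chi^4/(\kappa K^2)$, $V=\bar\psi m$ and
$\bar\sigma=\theta^0/K$, where $\theta^a$ is the dual coframe.

Let $\Gamma_{ab}=g(e_a,\nabla e_b)$ be the connection forms, let
$\mathcal R_{ab}=\dd\Gamma_{ab}+\Gamma_{ac}\wedge\Gamma^c{}_b$ be the curvature
forms, and put $r_{ab}=i_k\mathcal R_{ab}$. The four components of $\nabla k=F$ are
\begin{equation}\label{dk}
\begin{aligned}
\dd K+KV\Gamma_{03}&=\lambda\theta^1, & K(\Gamma_{01}-V\Gamma_{13})&=\lambda\theta^0,\\
\dd(KV)+K\Gamma_{03}&=\mu\theta^2, & K(\Gamma_{02}-V\Gamma_{23})&=-\mu\theta^3 .
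\end{aligned}
\end{equation}
The Killing identity $\nabla_YF=R(Y,k)$ gives $\dd\lambda=-r_{01}$,
$\dd\mu=-r_{23}$ and
\begin{equation}\label{dF}
\begin{aligned}
\mu\Gamma_{03}+\lambda\Gamma_{12}&=-r_{02}, & \mu\Gamma_{02}-\lambda\Gamma_{13}&=r_{03},\\
\lambda\Gamma_{03}-\mu\Gamma_{12}&=-r_{13}, & \lambda\Gamma_{02}+\mu\Gamma_{13}&=-r_{12}.
\end{aligned}
\end{equation}
Thus $\dd\lambda$, $\dd\mu$, $\Gamma_{02}$, $\Gamma_{03}$, $\Gamma_{12}$ and
$\Gamma_{13}$ are linear in the Riemann tensor.

As an endomorphism, $Q$ is proportional to
$e_0\otimes\theta^0+\kappa^{-1}R(\cdot,k)k$. First order perturbation of the simple
eigenvalue gives $n\propto e_0+\kappa^{-1}R(e_0,k)k+O(E^2)$. The first order term is
orthogonal to $k$, and $g(R(e_0,k)k,Y)=-KV\,r_{03}(Y)$. Therefore
\begin{equation}\label{sig}
\hat\sigma=\frac{\theta^0}{K}-\frac{V}{\kappa}\,r_{03}+O(E^2).
\end{equation}
The remainder is an analytic function of $\chi,u,F,E$ that vanishes to second order
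in $E$. The derivatives of $\chi$, $u$ and $F$ are algebraic in $\chi,u,F,R$, so the
exterior derivative of the remainder is $O_2$.

Since $i_k\hat\Sigma=0$, it suffices to compute on $\ker\theta^0$. We write $\simeq$
for equality on $\ker\theta^0$ up to $O_2$. From
$\dd\theta^0=-\sum_j\Gamma_{0j}\wedge\theta^j$ and the first line of (\ref{dk}),
\begin{equation}
K\,\dd\bar\sigma=-V\Gamma_{13}\wedge\theta^1-\Gamma_{02}\wedge\theta^2
-\Gamma_{03}\wedge(\theta^3-V\theta^0).
\end{equation}
Solving (\ref{dF}) for the connection forms, we get
\begin{equation}\label{one}
K\kappa\,\dd\bar\sigma\simeq V(\lambda r_{03}+\mu r_{12})\wedge\theta^1
+(\lambda r_{12}-\mu r_{03})\wedge\theta^2+(\mu r_{02}+\lambda r_{13})\wedge\theta^3 .
\end{equation}

For the second term of (\ref{sig}) we use the structure equations
\begin{equation}
\dd\Gamma_{02}=\mathcal R_{02}+\Gamma_{01}\wedge\Gamma_{12}-\Gamma_{03}\wedge\Gamma_{23},
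\qquad
\dd\Gamma_{13}=\mathcal R_{13}+\Gamma_{01}\wedge\Gamma_{03}+\Gamma_{12}\wedge\Gamma_{23}.
\end{equation}
By (\ref{dk}), on $\ker\theta^0$ and up to terms linear in $R$, we have
$\Gamma_{01}=0$, $KV\Gamma_{23}=\mu\theta^3$ and $K\dd V=\mu\theta^2-V\lambda\theta^1$.
Differentiating $r_{03}=\mu\Gamma_{02}-\lambda\Gamma_{13}$ and using the first
equation of (\ref{dF}) then gives
\begin{equation}\label{two}
K\,\dd(Vr_{03})\simeq r_{03}\wedge(V\lambda\theta^1-\mu\theta^2)
+\mu\,r_{02}\wedge\theta^3+KV(\mu\mathcal R_{02}-\lambda\mathcal R_{13}).
\end{equation}
Since $\dd\kappa$ is linear in $R$, the form $K\kappa\hat\Sigma$ is the difference of
(\ref{one}) and (\ref{two}):
\begin{equation}
K\kappa\hat\Sigma\simeq V\mu\,r_{12}\wedge\theta^1
+\lambda(r_{12}\wedge\theta^2+r_{13}\wedge\theta^3)
-KV(\mu\mathcal R_{02}-\lambda\mathcal R_{13}).
\end{equation}
Contracting the Bianchi identity $\mathcal R_{1b}\wedge\theta^b=0$ with $k$ gives
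$r_{12}\wedge\theta^2+r_{13}\wedge\theta^3\simeq K(\mathcal R_{01}-V\mathcal R_{13})$.
Hence
\begin{equation}
\kappa\hat\Sigma\simeq\lambda\mathcal R_{01}-V\mu\mathcal R_{02}
+\frac{V\mu}{K}\,r_{12}\wedge\theta^1 .
\end{equation}
As $r_{12}(e_j)=K(R_{0j12}+VR_{123j})$, this is (\ref{curv}). $\square$\\

\noindent{\bf Lemma (b).} Part (ii) of Theorem 1 holds.\\

\noindent{\bf Proof.} Let $\iota$ be the reflection of both $t$ and $\phi$ about
their values at a given event. It is an orientation preserving isometry that reverses
$k$. At the event its differential is $-1$ on $\Pi$ and $+1$ on $\Pi^\perp$. Under
$u\to-u$ the tensors $a^\alpha$, $w^\alpha$ and $Q$ are even, while $m$ is odd. So
$a$ and $w$ are orthogonal to $\Pi$, $m$ lies in $\Pi$, and $Q$ preserves $\Pi$ and
$\Pi^\perp$. An eigenvector with a simple eigenvalue lies in one of these planes, and
so $n\in\Pi$.

We use the following consequence of the Killing identity, derived in the appendix of
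\cite{m04}:
\begin{equation}
S_{\alpha\beta}:=a_{\alpha;\beta}=a_\alpha a_\beta+u_\alpha m_\beta+m_\alpha u_\beta
+(a^2+w^2)u_\alpha u_\beta-w^2g_{\alpha\beta}-w_\alpha w_\beta-E_{\alpha\beta}.
\end{equation}
On $\Pi$ we have $m\otimes m=m^2(u\otimes u-g)$. Together with
$\bar\psi^{-1}+\bar\psi m^2=a^2+w^2$ this gives
\begin{equation}
\bar\psi^{-1}Q=S+(w^2-\bar\psi m^2)\,g\qquad\text{on }\Pi .
\end{equation}
Thus $n$ is the timelike eigenvector of $S|_\Pi$, and $S|_\Pi$ is not a multiple of
the metric. We compute $n$ in two bases.

First take the basis $(u,e)$, with $e$ along $m^\alpha$ if $m>0$. Then $S(u,u)=a^2$,
$S(u,e)=-m$ and $S(e,e)=w^2-E(e,e)$. For $m>0$, the vector $u+\psi m$ is an
eigenvector if and only if $m^2\psi^2-D\psi+1=0$. It is timelike if $|\psi|m<1$. Such
a root exists only for $|D|>2m$, and it is the one in (\ref{closed}). For $m=0$ we
have $n\propto u$, and $D\neq0$ by simplicity.

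Next take the coframe $\eta^0=N\dd t$, $\eta^1=P(\dd\phi-\zeta\dd t)$. The tensor $S$
is symmetric, so $S=\frac12L_ag$. The vector $a$ is meridional and independent of $t$
and $\phi$, so $S|_\Pi$ is half the derivative of $g|_\Pi$ along $a$:
\begin{equation}
S_{00}=\frac{\dot N}{N},\qquad S_{11}=-\frac{\dot P}{P},\qquad
S_{01}=\frac{\dot\zeta}{2\nu}.
\end{equation}
The 1-form $\cosh\tau\,\eta^0-\sinh\tau\,\eta^1$ corresponds to an eigenvector if and
only if $(S_{00}+S_{11})\sinh2\tau+2S_{01}\cosh2\tau=0$, that is
\begin{equation}
\dot\nu\sinh2\tau+\dot\zeta\cosh2\tau=0 .
\end{equation}
By simplicity $\dot\nu$ and $\dot\zeta$ do not both vanish. Hence $\dot\nu\neq0$ and
$y=-\tanh2\tau$, so that
\begin{equation}
\hat\sigma\propto\nu\,(1+\sqrt{1-y^2})\,\dd t+y\,(\dd\phi-\zeta\,\dd t).
\end{equation}
The normalization $\hat\sigma(k)=1$ gives (\ref{f}). $\square$\\

For the statements about vacuum we recall the Weyl--Lewis--Papapetrou form
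\cite[ch.~19]{stephani}. Near an event with $\dd(NP)\ne0$, a circular vacuum metric
can be written as
\begin{equation}\label{wlp}
\dd s^2=e^{2U}(\dd t+A\,\dd\varphi)^2
-e^{-2U}\left[e^{2\gamma}(\dd\rho^2+\dd z^2)+\rho^2\dd\varphi^2\right],
\end{equation}
where $\p_t$ is any prescribed timelike constant combination of the two Killing
fields. The field equations are
\begin{equation}
\begin{aligned}
U_{\rho\rho}+\frac{U_\rho}{\rho}+U_{zz}&=-\frac{e^{4U}}{2\rho^2}(A_\rho^2+A_z^2), &
\Big(\frac{e^{4U}A_\rho}{\rho}\Big)_\rho+\Big(\frac{e^{4U}A_z}{\rho}\Big)_z&=0,\\
\gamma_z&=2\rho U_\rho U_z-\frac{e^{4U}}{2\rho}A_\rho A_z, &
\gamma_\rho&=\rho(U_\rho^2-U_z^2)-\frac{e^{4U}}{4\rho}(A_\rho^2-A_z^2).
\end{aligned}
\end{equation}
The equations for $\gamma$ are compatible by virtue of the other two. The static
metrics in Weyl coordinates are those with $A=0$. Every derivative of the metric is a
smooth function of the {\em free variables}
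\begin{equation}
\rho,\quad\gamma,\quad U_j=\p_z^jU,\quad U_j'=\p_z^jU_\rho,\quad
A_j=\p_z^jA,\quad A_j'=\p_z^jA_\rho\qquad(j\ge0).
\end{equation}
By the Cauchy--Kovalevskaya theorem, with polynomial data on a line
$\rho={\rm const}>0$, any finite set of these variables takes arbitrary values on
some local solution. The next lemma uses the argument by highest derivatives that is
familiar from the study of local observables \cite{torre}.\\

\noindent{\bf Lemma (c).} Let $f$ be a smooth function of finitely many free
variables, defined on an open set. If $f$ is locally constant in $(\rho,z)$ on every
solution, then $f$ is a locally constant function of its arguments. The same holds
for the solutions with $A=0$.\\

\noindent{\bf Proof.} We work on a product of intervals. The vanishing of the total
$z$ derivative is the identity
\begin{equation}\label{tot}
\gamma_z\frac{\p f}{\p\gamma}+\sum_j\Big(U_{j+1}\frac{\p f}{\p U_j}
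+U'_{j+1}\frac{\p f}{\p U'_j}+A_{j+1}\frac{\p f}{\p A_j}
+A'_{j+1}\frac{\p f}{\p A'_j}\Big)=0 ,
\end{equation}
in which $\gamma_z$ involves only $\rho,U_0,U_0',A_0',U_1,A_1$. Suppose that $f$
involves only indices $j\le p$, with $p\ge1$. The variables of index $p+1$ occur in
(\ref{tot}) only where they are displayed, so their coefficients vanish and $f$
involves only $j\le p-1$. By induction it involves only $j=0$.

The coefficients of $U_1'$ and $A_1'$ now show that $f$ does not depend on $U_0'$ or
$A_0'$. The coefficient of $U_1$ gives $\p f/\p U_0+2\rho U_0'\,\p f/\p\gamma=0$ for
all $U_0'$ in an interval, so both derivatives vanish. The coefficient of $A_1$ then
gives $\p f/\p A_0=0$. So $f=f(\rho)$, and the total $\rho$ derivative shows that $f$
is constant. For $A=0$ omit the variables $A_j$ and $A_j'$. $\square$\\

\noindent{\bf Proof of Theorem 1(iii).} By (\ref{form}), integrability gives
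$\dd f=0$ and $\dd\beta=0$. By Lemma (c), $f$ is constant on $\mathcal D$. The form
$\sigma=(1-f)\dd t+f\dd\phi+\beta$ is timelike, so $|f|<|1-f|\,P/N$. Letting $P/N$
tend to zero in $\mathcal D$ gives $f=0$. If $C$ is reversible, then $\ker\sigma$ is
invariant under the reflection $\iota$. Thus $\iota^*\sigma=-\dd t+\beta$ is
proportional to $\dd t+\beta$, and $\beta=0$. $\square$\\

\noindent{\bf Proof of Theorem 2(i).} In the coordinates $(t,\phi,\rho,z)$ the jet
of the platform does not depend on $z$. The linearization of $f$ therefore has the
form
\begin{equation}\label{lin}
\delta f[h]=\sum_{i+j\le\ell}c_{ij}(\rho)\,\p_\rho^i\p_z^jh .
\end{equation}
To find $c_{00}$ consider the metrics
\begin{equation}
(\dd t+\epsilon\,\dd\phi)^2-\dd\rho^2-\rho^2\dd\phi^2-\dd z^2,
\end{equation}
whose variation at $\epsilon=0$ corresponds to $h=1$. With $t'=t+\epsilon\phi$ we
have $k=(1+\epsilon\Omega)\p_{t'}+\Omega\p_\phi$, so locally this is again a rotating
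platform. By hypothesis the restriction of $\sigma$ to $\Pi$ is
$\dd t'/(1+\epsilon\Omega)$. Hence $f=\epsilon/(1+\epsilon\Omega)$, and $c_{00}=1$.

Now let $h$ satisfy (\ref{h}) and put $H(\rho)=\int h\,\dd z$. The decay of $h$
allows differentiation under the integral, and (\ref{h}) gives $H''-H'/\rho=0$. So
$H=C_1+C_2\rho^2$. Since $\int\rho^2r^{-3}\dd z=2$, we also have $H=4J+O(1/\rho)$, and
therefore $H=4J$ identically. When (\ref{lin}) is integrated over $z$, the terms with
$j\geq1$ are total derivatives and the terms with $j=0$, $i\ge1$ are derivatives of
the constant $H$. Only $c_{00}H=4J$ survives, which proves (\ref{sum}).

For $\hat C$ on the platform, $a$ is radial, $\nu=1/\rho$ and $\delta\zeta=h/\rho^2$.
Equation (\ref{f}) gives $\delta f=-\frac12\rho^3\p_\rho(h/\rho^2)$. For the
Lense--Thirring field this is $3J\rho^4/r^5$, which has constant sign. So the
inequality becomes an equality.

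Finally consider the Kerr metrics with rotation parameter $\pm\alpha$, where
$0<\alpha<\rho$. Use the coordinates $\rho=\sqrt{\tilde r^2+\alpha^2}\sin\vartheta$
and $z=\tilde r\cos\vartheta$, where $\tilde r$ and $\vartheta$ are those of Boyer and
Lindquist. At $M=0$ both metrics reduce to the Minkowski metric in cylindrical
coordinates. Their derivatives in $M$ at $M=0$ are $g_1\pm2h\,\dd t\,\dd\phi$, with
the same $g_1$ and with
\begin{equation}
h=\frac{2\alpha\tilde r\sin^2\vartheta}{\tilde r^2+\alpha^2\cos^2\vartheta}.
\end{equation}
This $h$ satisfies (\ref{h}) with $J=\rho_0=\alpha$. For each $z$, the convention is
defined near $(\rho,z)$ when $M$ is small. If its curvature always vanished, we would
have $\p_zf=0$ there for both signs. Differentiating in $M$ and subtracting, we would
find that $\delta f[h]$ does not depend on $z$. This is impossible, because its
integral is $4\alpha$. $\square$\\

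\noindent{\bf Proof of Theorem 2(ii).} Use (\ref{wlp}) with $k=\p_t$, so that
$\sigma=\dd t+f\,\dd\varphi+\beta$ and $f$ is a function of the free variables. If
the curvature vanished for all vacuum jets near the given one, Lemma (c) would make
$f$ locally constant. On the other hand, the map $t\to t+\epsilon\varphi$ preserves
$k$ and the orientation. Pulling back by it replaces $A$ by $A+\epsilon$ and leaves
the other free variables unchanged. By covariance it replaces $f$ by $f+\epsilon$.
Hence $\p f/\p A_0=1$, a contradiction. $\square$

\end{document}
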